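\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Vir}{\mathrm{Vir}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{\bf A short proof of the classification of Harish-Chandra modules over the Lie algebras $W(\varrho)[s]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D.~Liu's theorem that an irreducible Harish-Chandra module over $W(\varrho)[s]$ is a highest weight module, a lowest weight module or a module of the intermediate series. The reduction to Mathieu's theorem for the Virasoro algebra uses only linear algebra and the Leibniz rule. It treats $s=0$ and $s=\frac12$ together and works for every complex $\varrho\ne0,-1$, with no rationality assumption. The same argument applies to the Schr\"odinger-Virasoro algebras.
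\end{abstract}

\section{Introduction}

Several well-known Lie algebras are built from the Virasoro algebra and its modules of tensor densities. Examples are the twisted Heisenberg-Virasoro algebra \cite{ADKP}, the algebra $W(2,2)$ \cite{ZD} and the Schr\"odinger-Virasoro algebras \cite{H,RU}. For each of them one would like an analogue of Mathieu's classification \cite{M} of the irreducible Harish-Chandra modules over the Virasoro algebra. The basic case is the following family.

\begin{defi}
Let $s\in\{0,\frac12\}$ and $\varrho\in\C$. The complex Lie algebra $\LL[s]=W(\varrho)[s]$ is defined on the basis $L_m$ $(m\in\Z)$, $Y_p$ $(p\in\Z+s)$ by
\[
[L_m,L_n]=(n-m)L_{m+n},\qquad [L_m,Y_p]=(p-m\varrho)Y_{m+p},\qquad [Y_p,Y_q]=0.
\]
\end{defi}

The $L_m$ span the centerless Virasoro algebra $\Vir$, and the $Y_p$ span an abelian ideal $H$. Liu \cite[Theorem 3.4]{L} proved that every irreducible Harish-Chandra $\LL[s]$-module is of highest weight, of lowest weight or of the intermediate series. His hypotheses, including the conventions of \cite[Section 1]{L}, are that $\varrho$ is rational, that $\varrho\ne0,-1$, and that $\varrho$ has even denominator if $s=\frac12$. We prove the theorem assuming only $\varrho\ne0,-1$ (Theorem \ref{main}).

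The main difficulty is to show that $H$ annihilates an irreducible uniformly bounded module $V$. Liu uses a composition series of $V$ over $\Vir$ and a submodule of the intermediate series to show that, if some $Y_p$ has a kernel, then all sufficiently long products of the $Y_q$ vanish. He excludes the remaining case by differentiating the minimal polynomial of $Y_pY_{-p}$ along an $L_m$ that commutes with $Y_p$. This is where the arithmetic conditions on $\varrho$ enter. For unbounded modules he refers to the argument of \cite{LZ}. The case $W(1)[0]$ is also contained in \cite{GLZ}.

Later work relies on the differentiators of Billig and Futorny \cite{BF}, which are quadratic elements annihilating uniformly bounded $\Vir$-modules. Cai, L\"u and Wang \cite{CLW} combine them with the $A$-cover and a classification of jet modules. This handles a large class of algebras, including $W(\varrho)[0]$ for complex $\varrho\ne-1$. Dilxat, Chen and Liu \cite{DCL} use differentiators without the cover for a superalgebra in which $H$ is odd. Chen, Dai and Su \cite{CDS} have recently streamlined the proof of the identity behind the differentiators.

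The proof below needs no differentiators, covers, jet modules or composition series. In fact it uses nothing about the structure of $V$ over $\Vir$ until $HV=0$ has been proved. We work in the commutative algebra generated by $H$ in $\mathrm{End}\,V$, modulo its nilpotent elements. There $Y_pY_{-p}$ is a scalar, and a single $\mathfrak{sl}_2$ relation forces this scalar to be zero. It then suffices to find one vector killed by $H$, so long products of the $Y_q$ never appear. The only result quoted without proof is Mathieu's theorem, which is the special case $HV=0$ of the statement and is also an input to \cite{L,CLW,DCL}.

The choice of the element $Y_pY_{-p}$, and the idea of commuting a polynomial relation with $L_m$, are taken from \cite{L}. Lemma \ref{der} is classical differential algebra. Proposition \ref{unb} is known (see \cite{L,SXY}), and its proof follows the standard counting argument (see \cite{M} and \cite[Section 2]{CLW}). We give it in full, including the last step, which is usually quoted. Our contribution is the proof of Lemma \ref{key} and Theorem \ref{bdd}.

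Section 2 fixes the notation. Section 3 proves the classification. Section 4, which is not needed for the main theorem, recovers the results of \cite{L} on Schr\"odinger-Virasoro algebras.

\section{Basics}

Write $\LL=\LL[s]$ and grade it by $\deg L_m=m$, $\deg Y_p=p$. Let $\LL_+$, $\LL_-$ and $\LL_{\ge k}$ be the spans of the basis elements of positive degree, of negative degree and of degree at least $k$, respectively.

A \emph{weight module} is a module $V=\bigoplus_{\lambda\in\C}V^\lambda$, where $V^\lambda=\{v\in V\mid L_0v=\lambda v\}$. It is a \emph{Harish-Chandra module} if all $\dim V^\lambda$ are finite, and it is \emph{uniformly bounded} if they have a common finite bound. It is a \emph{highest} (resp.\ \emph{lowest}) \emph{weight module} if it is generated by a weight vector killed by $\LL_+$ (resp.\ $\LL_-$). An irreducible weight module is \emph{of the intermediate series} if all $\dim V^\lambda\le1$. We use the same terms for $\Vir$ and for the graded algebras of Section 4.

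An element of degree $d$ maps $V^\lambda$ to $V^{\lambda+d}$. Hence the weights of an irreducible weight module lie in at most two cosets of $\Z$.

\begin{theo}[\cite{M}]\label{mathieu}
Every irreducible Harish-Chandra $\Vir$-module is of highest weight, of lowest weight or of the intermediate series.
\end{theo}

We recall two elementary facts. For the second, see \cite[Chapter I]{K}.

\begin{lemm}\label{simple}
If $\varrho\ne0,-1$, then $H$ is an irreducible $\Vir$-module.
\end{lemm}

\begin{proof}
A nonzero submodule is stable under $L_0$, so it contains some $Y_p$. We have $[L_{q-p},Y_p]=((1+\varrho)p-\varrho q)Y_q$. When either of $p,q$ is fixed, the coefficient vanishes for at most one value of the other. So any $Y_q$ can be reached from any $Y_p$ in two steps.
\end{proof}

\begin{lemm}\label{der}
Let $D$ be a derivation of a commutative unital $\C$-algebra $A$, and let $a,b\in A$. If $a$ is nilpotent, so is $Da$. If $ab$ is nilpotent, so is $a\,Db$.
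\end{lemm}

\begin{proof}
If $a^n=0$, the Leibniz rule gives $0=D^n(a^n)\in n!\,(Da)^n+aA$, so $Da$ is nilpotent. The second claim follows from the first and the identity
$(a\,Db)^2=a\,Db\cdot D(ab)-ab\cdot Da\cdot Db$.
\end{proof}

\section{Harish-Chandra modules over $\LL[s]$}

In this section $\varrho\in\C\setminus\{0,-1\}$. Given an $\LL$-module $V$, let $A$ be the unital subalgebra of $\mathrm{End}\,V$ generated by the operators $Y_p$. It is commutative, and $\LL$ acts on it by the derivations $a\mapsto[X,a]$, $X\in\LL$.

\begin{lemm}\label{key}
Let $V$ be an irreducible $\LL$-module on which $Y_pY_{-p}$ is nilpotent for some $p\in\Z+s$. Then $HV=0$.
\end{lemm}

\begin{proof}
For $a\in A$, the subspace $\{Y\in H\mid aY\text{ is nilpotent on }V\}$ is a $\Vir$-submodule of $H$ by Lemma \ref{der}, so it is $0$ or $H$ by Lemma \ref{simple}. Taking $a=Y_p$, we find that $Y_p^2$ is nilpotent. Taking $a=1$, we then find that every $Y_q$ is nilpotent.

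Let $j\ge1$ be minimal with $Y_p^jV=0$, and choose $0\ne u\in Y_p^{j-1}V$. On $V$ we have
\[
0=[L_m,Y_p^j]=j(p-m\varrho)\,Y_{p+m}Y_p^{j-1}\qquad(m\in\Z).
\]
Since $p-m\varrho=0$ for at most one $m$, there is an $r\in\Z+s$ such that $Y_qu=0$ for all $q\ne r$. The last nonzero vector in the sequence $u,Y_ru,Y_r^2u,\dots$ is therefore killed by $H$. As $H$ is an ideal, the vectors killed by $H$ form a submodule, which must be $V$.
\end{proof}

\begin{theo}\label{bdd}
If $V$ is an irreducible uniformly bounded $\LL$-module, then $HV=0$.
\end{theo}

\begin{proof}
Fix a nonzero $p\in\Z+s$. The operator $h=Y_pY_{-p}$ preserves the weight spaces, so it has an eigenvalue $c$. For $X\in\LL$, the operator $[X,h]\in A$ commutes with $h$, and so
\[
(h-c)^{k+1}X=X(h-c)^{k+1}-(k+1)[X,h](h-c)^k.
\]
Thus $\bigcup_k\ker(h-c)^k$ is a nonzero submodule, hence equal to $V$. Since the weight spaces have bounded dimension, $h-c$ is nilpotent on $V$. By Lemma \ref{key}, it remains to show that $c=0$.

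Let $\bar A\ne0$ be the quotient of $A$ by its ideal of nilpotent elements, and let $x,y\in\bar A$ be the images of $Y_p,Y_{-p}$. By Lemma \ref{der}, $\Vir$ acts on $\bar A$ by derivations. Note that $2p\in\Z$, and let $E$ and $F$ be the derivations given by $p^{-1}L_{2p}$ and $p^{-1}L_{-2p}$. With $\beta=1+2\varrho$ we have
\[
xy=c,\qquad Ey=-\beta x,\qquad Fx=\beta y,\qquad [F,E]x=4x,
\]
the last because $[L_{-2p},L_{2p}]=4pL_0$.

Suppose that $c\ne0$. Applying $E$ to $xy=c$ gives $y\,Ex=\beta x^2$, that is, $Ex=\beta c^{-1}x^3$. Hence
\begin{equation}\label{sl2}
4x=F(\beta c^{-1}x^3)-E(\beta y)=3\beta^2x+\beta^2x=4\beta^2x.
\end{equation}
Since $x$ is invertible, $\beta^2=1$. This means $\varrho\in\{0,-1\}$, a contradiction.
\end{proof}

\noindent{\bf Remark.} Both values singled out by \eqref{sl2} are true exceptions to Theorem \ref{bdd}. Take $s=0$ and the irreducible $\Vir$-module with basis $v_i$ $(i\in\Z)$ and $L_mv_i=(i+\frac12)v_{i+m}$. It extends to $W(0)[0]$ by $Y_pv_i=v_{i+p}$, and to $W(-1)[0]$ by $Y_pv_i=\delta_{p,0}v_i$.

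\begin{prop}\label{unb}
An irreducible Harish-Chandra $\LL$-module $V$ that is neither a highest nor a lowest weight module is uniformly bounded.
\end{prop}

\begin{proof}
We show that for all $\lambda\in\C$ and all integers $n\ge1$,
\begin{equation}\label{count}
\dim V^{\lambda-n}\le\dim V^\lambda+\dim V^{\lambda+1}+\dim V^{\lambda+s}.
\end{equation}
This suffices. Indeed, twisting by the automorphism $L_m\mapsto-L_{-m}$, $Y_p\mapsto-Y_{-p}$ gives a similar bound for $\dim V^{\lambda+n}$, and the weights lie in at most two cosets of $\Z$.

Suppose that \eqref{count} fails. Then some nonzero $v$ of weight $\mu=\lambda-n$ is killed by $L_n$, $L_{n+1}$ and $Y_{n+s}$. Taking brackets, we see that $v$ is killed by $L_{in+j(n+1)}$ for all $i,j\ge1$. So for all large $k$ it is killed by $L_k$ and by $[L_k,Y_{n+s}]=(n+s-k\varrho)Y_{n+s+k}$. Thus $\LL_{\ge K}v=0$ for some $K\ge1$. This has two consequences.
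\begin{enumerate}
\item[(a)] $\LL_{\ge K}$ kills the $\LL_+$-module $P$ generated by $v$, because it is an ideal of $\LL_+$.
\item[(b)] $L_k$ kills $V^\mu+V^{\mu+s}$ for all large $k$. Indeed, this space is finite-dimensional, and the vectors killed by some $\LL_{\ge k}$ form a nonzero submodule, which must be $V$.
\end{enumerate}
Every weight of $P$ has the form $\nu=\mu+k$ or $\nu=\mu+s+k$ with an integer $k\ge0$. Let $u\in P$ have weight $\nu$, with $k$ large. Then $\nu\ne0$, $L_ku=0$ by (a), and $L_kL_{-k}u=0$ by (b). Hence
\[
0=[L_k,L_{-k}]u=-2k\nu u,
\]
and $u=0$. So $P$ has only finitely many weights. A nonzero vector of the top weight of $P$ is killed by $\LL_+$ and generates $V$, contrary to the hypothesis.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
Let $s\in\{0,\frac12\}$ and $\varrho\in\C\setminus\{0,-1\}$. Every irreducible Harish-Chandra module $V$ over $W(\varrho)[s]$ is a highest weight module, a lowest weight module, or a module of the intermediate series with $HV=0$.
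\end{theo}

\begin{proof}
Suppose that $V$ is neither a highest nor a lowest weight module. By Proposition \ref{unb} and Theorem \ref{bdd}, $HV=0$. So $V$ is an irreducible Harish-Chandra $\Vir$-module, again of neither highest nor lowest weight, and Theorem \ref{mathieu} applies.
\end{proof}

\section{Harish-Chandra modules over some related Lie algebras}

For $\varrho\in\C$ and $s\in\{0,\frac12\}$, let $\mathfrak g$ be the graded Lie algebra with basis $L_n,M_n$ $(n\in\Z)$, $Y_p$ $(p\in\Z+s)$, in which the $L_n$ span $\Vir$ and
\begin{gather*}
[L_m,Y_p]=\Big(p-\frac{\varrho+1}2\,m\Big)Y_{m+p},\qquad [L_m,M_n]=(n-\varrho m)M_{m+n},\\
[Y_p,Y_q]=(q-p)M_{p+q},\qquad [Y_p,M_n]=[M_m,M_n]=0.
\end{gather*}
The $M_n$ span an abelian ideal $I$, and $\mathfrak g/I\cong W(\frac{\varrho+1}2)[s]$.

Proposition \ref{unb} holds for $\mathfrak g$. In its proof we also require $M_nv=0$, which adds a second term $\dim V^\lambda$ to \eqref{count}, and we extend the automorphism by $M_m\mapsto-M_{-m}$. Therefore, when $\varrho\ne-1,-3$, the classification for $\mathfrak g$ follows from Theorem \ref{main} once we know that $IV=0$ for every irreducible uniformly bounded $\mathfrak g$-module $V$.

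\subsection{The Schr\"odinger-Virasoro algebras}

For $\varrho=0$, the algebra $\mathfrak g$ is the Schr\"odinger-Virasoro algebra $\mathfrak{sv}[s]$.

\begin{theo}[\cite{L}]
Every irreducible Harish-Chandra $\mathfrak{sv}[s]$-module is of highest weight, of lowest weight or of the intermediate series.
\end{theo}

\begin{proof}
Let $V$ be irreducible and uniformly bounded. Since $I$ is an abelian ideal, the first paragraph of the proof of Theorem \ref{bdd} shows that $M_1M_{-1}-c$ is nilpotent on $V$ for some $c\in\C$.

If $c\ne0$, then $M_1$ is a bijection of degree $1$, so $V/(M_1-1)V$ is nonzero and finite-dimensional. The $Y_p$ act on this quotient, and the commutator $[Y_{-s},Y_{1+s}]=(1+2s)M_1$ acts as a nonzero scalar. Taking the trace gives a contradiction.

So $c=0$, and $M_1[L_2,M_{-1}]=-M_1^2$ is nilpotent by Lemma \ref{der}. Let $j$ be minimal with $M_1^jV=0$. Then $0=[L_m,M_1^j]=jM_{m+1}M_1^{j-1}$ on $V$ for all $m$. Thus the ideal $I$ kills $M_1^{j-1}V\ne0$, and $IV=0$.
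\end{proof}

\subsection{The deformative twisted Schr\"odinger-Virasoro algebras}

For $s=0$, the algebra $\mathfrak g$ is the algebra $\mathcal D(\varrho)$ of \cite{RU,L}. The next result is proved in \cite{L} for rational $\varrho$.

\begin{theo}
Let $\varrho\in\C\setminus\{0,-1,-3\}$. Every irreducible Harish-Chandra $\mathcal D(\varrho)$-module is of highest weight, of lowest weight or of the intermediate series.
\end{theo}

\begin{proof}
Let $V$ be irreducible and uniformly bounded. We have $\Vir\ltimes I\cong W(\varrho)[0]$, with $I$ in the role of $H$. The proofs of Lemma \ref{key} and Theorem \ref{bdd} use the irreducibility of $V$ only for two subspaces: the vectors killed by this ideal, and a generalized eigenspace of $h$. Both are $\mathfrak g$-submodules, because $I$ is an abelian ideal of $\mathfrak g$. So the same proofs give $IV=0$.
\end{proof}

\end{document}
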